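\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}

\title{\Large\sc Orthogonal pairs and mutually unbiased bases near the standard pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Two Cartan subalgebras of $sl(n)$ form an {\em orthogonal pair} if the Killing form pairs them trivially. Such pairs are the building blocks of orthogonal decompositions of Lie algebras, whose theory is presented in \cite{KT}. The basic example is the {\em standard pair}, which consists of the diagonal subalgebra and its conjugate by the Fourier matrix.

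When the conjugating matrix is unitary, the same object is known in Quantum Information Theory as a pair of {\em mutually unbiased bases}, or as a {\em complex Hadamard matrix} \cite{BSTW}. Dimension $6$, the least one divisible by two different primes, has received most of the attention. The review \cite{MW} gives the history.

Up to the obvious symmetries, the Fourier matrix of order $6$ has a 4-dimensional space of first order deformations \cite{TZ}. This, together with numerical and perturbative computations \cite{SNS}, \cite{BB}, suggested that it lies in a 4-dimensional family. Sz\"oll\H{o}si \cite{Sz} proposed to construct a family of this dimension by completing a $3\times3$ corner. A count of equations does not give existence, because there are as many equations as unknowns. Nor does the tangent space: Hopkins and Nicoar\u a \cite{HN} have shown that the Fourier matrix of order $n$ has obstructed first order deformations whenever $n$ is neither a prime power nor twice a prime.

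Bondal and Zhdanovskiy \cite{BZ}, \cite{BZ2} proved that the standard pair is a smooth point on a 4-dimensional component of the moduli space $X(6,6)$ of orthogonal pairs in $sl(6)$. They deduced that there is a family of pairs of mutually unbiased bases in ${\mathbb C}^6$ of real dimension $4$. Their proof uses deformed preprojective algebras, elliptic fibrations and birational automorphisms of surfaces of general type.

Another route is provided by the recent classification of all complex Hadamard matrices of order $6$ by C\'ardenes Wuttig and Tindall \cite{CT1}, \cite{CT2}. They solve for the two blocks adjacent to a given corner, match the branches of the two solutions, and prove that the fourth block has entries of modulus one. In its simplified form \cite{CT2}, the construction applies where a certain discriminant is positive. That discriminant vanishes at every corner of the Fourier matrix, which is therefore treated in a separate chart.

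In this paper we give a short proof of both theorems of Bondal and Zhdanovskiy (Theorems \ref{main} and \ref{real}). It does not solve the equations or construct any completion. The only results taken from outside are Nakayama's lemma, the Jacobian criterion and the implicit function theorem, and all calculations are done by hand in the text.

Let us describe the argument. Orthogonal pairs are given by $36$ equations on $GL(6)$. After a discrete Fourier transform, $11$ of them vanish identically and $21$ have independent differentials at the Fourier matrix. The whole problem is to show that the last four follow from these $21$ near that matrix. Cut a $6\times6$ matrix into four $3\times3$ blocks. To each block we attach a function $\Phi$ which lies in the ideal of the equations. The alternating sum of the four functions is zero {\em on the whole of $GL(6)$}, so it is a relation among the equations. By Nakayama's lemma, the coefficients of such a relation are needed only at the Fourier matrix itself. They are easy to find, and suitable cuts eliminate exactly the four unwanted equations.

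Several ingredients are borrowed. The fact that $\Phi$ lies in the ideal is an identity discovered by Bondal and Zhdanovskiy \cite[\S3.2]{BZ}, who use it to set up their elliptic fibration and who ask for an explanation of it. We prove it in Lemma \ref{perm} by factoring both sides into $2\times2$ permanents. Comparing the Gram matrices of adjacent blocks is a device from \cite{Ha} and \cite{Sz}, and it also underlies the gluing of four blocks in \cite{BZ}. The linearization in section \ref{linear} is well known \cite{TZ}, and the equations are separated into Fourier modes in the same way in \cite{BB} and \cite{HN}. The step which appears to be new is to use the identity away from the set of solutions, as a source of relations. The global structure results obtained in \cite{BZ}, \cite{CT1} and \cite{CT2} are neither used nor reproved here.

\section{Algebraic preliminaries}

\subsection{Orthogonal pairs and transition matrices}\label{pairs}

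Let $F$ be an algebraically closed field of characteristic zero and $\epsilon\in F$ a primitive sixth root of unity. Rows and columns of $6\times6$ matrices are indexed by ${\mathbb Z}/6$.

A Cartan subalgebra of $sl(6,F)$ consists of the traceless linear combinations of six pairwise orthogonal projectors of rank $1$, and it determines them up to order. The Killing form is proportional to the trace form. Hence two such systems $(p_i)$ and $(q_j)$ give an orthogonal pair if and only if $\Tr(p_i-\frac16)(q_j-\frac16)=0$, that is,
\begin{equation}\label{unb}
\Tr p_iq_j=\tfrac16\qquad\text{for all } i,j.
\end{equation}
Following \cite{BZ}, we write $X(6,6)$ for the affine quotient of the variety of such ordered configurations by simultaneous conjugation.

Every configuration is conjugate to one of the form $p_i=E_{ii}$, $q_j=HE_{jj}H^{-1}$, where $E_{ii}$ are the diagonal matrix units. The matrix $H=(h_{ij})\in GL(6)$ is unique up to rescaling its rows and columns. Put
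\begin{equation}\label{eqs}
K=(k_{ij})=6H^{-1},\qquad f_{ij}=h_{ij}k_{ji}-1.
\end{equation}
The $f_{ij}$ are regular functions on $GL(6)$, and (\ref{unb}) reads $f_{ij}=0$. Let $Z\subset GL(6)$ be the subscheme defined by these $36$ equations.

The rescalings form an $11$-dimensional torus and preserve each $f_{ij}$. All entries $h_{ij}$ are invertible on $Z$. So there is a unique rescaling, namely $h_{ij}\mapsto h_{ij}h_{00}/(h_{i0}h_{0j})$, which makes $H\in Z$ {\em dephased}, i.e. makes all entries of row $0$ and column $0$ equal to $1$. The new entries are $36\Tr p_iq_jp_0q_0$, which are regular invariants of the configuration. We may therefore identify $X(6,6)$ with the locus of dephased matrices in $Z$, and
\begin{equation}\label{prod}
Z\simeq (F^*)^{11}\times X(6,6).
\end{equation}

The standard pair is the point $x_0\in X(6,6)$ given by the Fourier matrix
$$
H_0=(\epsilon^{ij}),\qquad 6H_0^{-1}=(\epsilon^{-ij}).
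$$
The point called $x_0$ in \cite{BZ} differs from ours only in the numbering of the projectors, hence by an automorphism of $X(6,6)$.

\subsection{Linearization at the standard pair}\label{linear}

For an array $x=(x_{ij})$ and $a,b\in{\mathbb Z}/6$, put $\hat x(a,b)=\sum_{i,j}\epsilon^{ai+bj}x_{ij}$. This transform is invertible, so the functions $\hat f(a,b)$ generate the same ideal as the $f_{ij}$.

\begin{Lemma}\label{lin}
If $a=0$ or $b=0$, then $\hat f(a,b)$ is identically zero. The $21$ functions $\hat f(a,b)$ with $ab\ne0$ in ${\mathbb Z}/6$ have linearly independent differentials at $H_0$.
\end{Lemma}

\begin{proof}
The diagonal entries of $HK=KH=6$ give $\sum_jf_{ij}=\sum_if_{ij}=0$, which proves the first claim.

Write a tangent vector at $H_0$ as $\delta h_{ij}=\epsilon^{ij}x_{ij}$. From $\delta K=-\frac16K(\delta H)K$ we get
$$
\delta f_{ij}=x_{ij}-\frac16\sum_{r,s}\epsilon^{(i-r)(j-s)}x_{rs}.
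$$
Summing first over $u$ shows that $\sum_{u,v}\epsilon^{uv+au+bv}=6\epsilon^{-ab}$. Therefore
\begin{equation}\label{diff}
\delta\hat f(a,b)=(1-\epsilon^{-ab})\,\hat x(a,b).
\end{equation}
The second claim follows, since the $\hat x(a,b)$ are coordinates on the tangent space.
\end{proof}

The lemma accounts for $11+21$ equations. The remaining four are $\hat f(3,\pm2)$ and $\hat f(\pm2,3)$.

\section{Relations among the equations of $X(6,6)$}

\subsection{An identity for one block}

For a $3\times3$ matrix $G=(g_{rs})$, define
$$
\rho(G)=\prod_{r<s}(g_{rs}g_{sr}-1).
$$
Note that $\rho(G)=\rho(G^T)=\rho(6-G)$, and that $\rho(G)$ does not depend on the ordering of the index set.

\begin{Lemma}[cf. {\cite[\S3.2]{BZ}}]\label{perm}
Let $A=(a_{ij})$ and $B=(b_{ij})$ be $3\times3$ matrices over a commutative ring such that $a_{ij}b_{ji}=1$ for all $i,j$. Then $\rho(AB)=\rho(BA)$.
\end{Lemma}

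\begin{proof}
Fix $r\ne s$ and apply the formula
$$
(x+y+z)\Bigl(\frac1x+\frac1y+\frac1z\Bigr)-1=\frac{(x+y)(y+z)(z+x)}{xyz}
$$
to the three ratios $a_{rj}/a_{sj}$. It gives
$$
(AB)_{rs}(AB)_{sr}-1=\frac{\prod_{j<l}(a_{rj}a_{sl}+a_{rl}a_{sj})}{\prod_j a_{rj}a_{sj}}.
$$
Thus $\rho(AB)$ is the product of the nine $2\times2$ permanents of $A$, divided by $\prod_{i,j}a_{ij}^2$. This expression does not change when $A$ is transposed. Hence $\rho(AB)=\rho(A^TB^T)=\rho(BA)$.
\end{proof}

\subsection{An identity for four blocks}

Let $I,J\subset{\mathbb Z}/6$ be subsets with three elements, and $I',J'$ their complements. Write $H_{IJ}$ for the submatrix of $H$ with rows in $I$ and columns in $J$, and similarly for $K$. Define a regular function on $GL(6)$ by
$$
\Phi(I,J)=\rho(H_{IJ}K_{JI})-\rho(K_{JI}H_{IJ}).
$$

\begin{Lemma}\label{four}
Everywhere on $GL(6)$ we have
\begin{equation}\label{rel}
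\Phi(I,J)-\Phi(I',J)=\Phi(I,J')-\Phi(I',J').
\end{equation}
\end{Lemma}

\begin{proof}
The diagonal blocks of $HK=KH=6$ give
$$
H_{IJ}K_{JI}+H_{IJ'}K_{J'I}=6,\qquad K_{JI}H_{IJ}+K_{JI'}H_{I'J}=6.
$$
Since $\rho(6-G)=\rho(G)$, the first term of $\Phi(I,J)$ is unchanged when $J$ is replaced by $J'$, and the second term is unchanged when $I$ is replaced by $I'$. So the eight terms in (\ref{rel}) cancel in pairs.
\end{proof}

\subsection{The relations at the standard pair}

Let $\mathcal O$ be the local ring of $GL(6)$ at $H_0$, let $\gm$ be its maximal ideal, and let $\ga\subset\gm$ be the ideal generated by the $f_{ij}$.

\begin{Lemma}\label{coef}
Let $I$ be $\{0,2,4\}$ or $\{1,3,5\}$, and let $J=\{c,c+3,d\}$ with $d\not\equiv c\pmod 3$. Then
$$
\Phi(I,J)\equiv 9\sum_{i\in I}(f_{ic}+f_{i,c+3})\pmod{\gm\ga}.
$$
\end{Lemma}

\begin{proof}
Put $A=H_{IJ}$ and $B=K_{JI}$. The $h_{ij}$ are units of $\mathcal O$, and by (\ref{eqs}) the entries of $B$ are $k_{ji}=(1+f_{ij})/h_{ij}$. Regard the $h_{ij}$ and $f_{ij}$, for $i\in I$ and $j\in J$, as independent variables for a moment. Then $\rho(AB)-\rho(BA)$ is a polynomial in the $f_{ij}$ whose coefficients are Laurent polynomials in the $h_{ij}$. Its constant term is identically zero by Lemma \ref{perm}.

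Modulo $\gm\ga$ we may drop the terms of degree at least $2$ in the $f_{ij}$, and we may put $h_{ij}=\epsilon^{ij}$ in the coefficients of the linear terms. So it is enough to find the linear parts of $\rho(AB)$ and $\rho(BA)$ when
$$
(AB)_{ri}=\sum_{j\in J}\epsilon^{(r-i)j}(1+f_{ij}),\qquad
(BA)_{jl}=\sum_{i\in I}\epsilon^{i(l-j)}(1+f_{ij}).
$$

Consider $\rho(AB)$ first. For distinct $r,i\in I$, the number $\omega=\epsilon^{r-i}$ is a primitive cube root of unity. At $f=0$ we have
$$
(AB)_{ri}(AB)_{ir}=(2\omega^c+\omega^d)(2\omega^{-c}+\omega^{-d})=3,
$$
so each of the three factors of $\rho(AB)$ equals $2$ there. The variable $f_{ij}$ occurs only in column $i$ of $AB$. By the Leibniz rule, its coefficient in $\rho(AB)$ is
$$
4\sum_{r\in I\setminus\{i\}}\epsilon^{(r-i)j}\sum_{l\in J}\epsilon^{(i-r)l}
=4\sum_{l\in J}\bigl(\epsilon^{2(j-l)}+\epsilon^{-2(j-l)}\bigr).
$$
This is $4(2+2-1)=12$ for $j\in\{c,c+3\}$, and $4(-1-1+2)=0$ for $j=d$.

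Now consider $\rho(BA)$. For $j\ne d$, both $(BA)_{jd}$ and $(BA)_{dj}$ vanish at $f=0$, being multiples of $1+\epsilon^2+\epsilon^4$. So two factors of $\rho(BA)$ are equal to $-1$ up to terms of degree $2$. Since $\epsilon^{3i}=(-1)^i$ is constant on $I$, the third factor is
$$
\Bigl(3+\sum_{i\in I}f_{ic}\Bigr)\Bigl(3+\sum_{i\in I}f_{i,c+3}\Bigr)-1.
$$
Hence the coefficient of $f_{ij}$ in $\rho(BA)$ is $3$ for $j\in\{c,c+3\}$ and $0$ for $j=d$. Subtracting gives the statement.
\end{proof}

\begin{Proposition}\label{redundant}
The four functions $\hat f(3,\pm2)$ and $\hat f(\pm2,3)$ belong to $\gm\ga$.
\end{Proposition}

\begin{proof}
For $c=0,1,2$, put
$$
y_c=\sum_{i\in{\mathbb Z}/6}(-1)^i(f_{ic}+f_{i,c+3}).
$$
Let $(c,c',d)$ be any ordering of $0,1,2$. Take $I=\{0,2,4\}$ and $J=\{c,c+3,d\}$, so that $J'=\{c',c'+3,d+3\}$. Lemma \ref{coef} applies to all four terms of (\ref{rel}) and turns it into $9y_c\equiv9y_{c'}$. Thus $y_0\equiv y_1\equiv y_2$ modulo $\gm\ga$, and
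$$
\hat f(3,\pm2)=y_0+\epsilon^{\pm2}y_1+\epsilon^{\pm4}y_2\equiv0\pmod{\gm\ga}.
$$
The automorphism $H\mapsto H^T$ of the variety $GL(6)$ fixes $H_0$ and exchanges $f_{ij}$ with $f_{ji}$. It therefore preserves $\gm\ga$ and takes $\hat f(3,\pm2)$ to $\hat f(\pm2,3)$.
\end{proof}

\section{The 4-dimensional component through the standard pair}

\begin{Theorem}\label{main}
The moduli space $X(6,6)$ is smooth of dimension $4$ at $x_0$. In particular, $x_0$ lies on exactly one irreducible component of $X(6,6)$, and this component has dimension $4$.
\end{Theorem}

\begin{proof}
Let $\gb\subset\ga$ be the ideal generated by the $21$ functions $\hat f(a,b)$ with $ab\ne0$. Lemma \ref{lin} and Proposition \ref{redundant} give $\ga=\gb+\gm\ga$. Hence $\ga=\gb$ by Nakayama's lemma. So, near $H_0$, the scheme $Z$ is defined in $GL(6)$ by $21$ functions with independent differentials. By the Jacobian criterion it is smooth of dimension $36-21=15$ at $H_0$. By (\ref{prod}), $X(6,6)$ is smooth of dimension $15-11=4$ at $x_0$.
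\end{proof}

Forgetting the order of the projectors amounts to dividing by the finite group $S_6\times S_6$, which does not affect dimensions.

\begin{Corollary}
The standard pair belongs to an irreducible 4-dimensional family of conjugacy classes of orthogonal pairs in $sl(6,F)$.
\end{Corollary}

The parameters of the family can be named explicitly.

\begin{Corollary}\label{coord}
The entries $h_{23},h_{43},h_{32},h_{34}$ of the dephased matrix are local coordinates on $X(6,6)$ at $x_0$, i.e. their differentials form a basis of the cotangent space.
\end{Corollary}

\begin{proof}
Let $u,v:{\mathbb Z}/6\to F$ be functions of period $3$ with $u_0=v_0=0$, and put
$$
x_{ij}=(1-(-1)^j)\,u_i+(1-(-1)^i)\,v_j.
$$
This array vanishes in row $0$ and column $0$, and $\hat x(a,b)=0$ whenever $ab\ne0$. By (\ref{diff}) it defines a tangent vector to $X(6,6)$ at $x_0$. The values $(x_{23},x_{43},x_{32},x_{34})=2(u_2,u_1,v_2,v_1)$ are arbitrary. So the four differentials are independent on the tangent space, which has dimension $4$.
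\end{proof}

\section{Mutually unbiased bases}

\subsection{Unbiased bases as real points of $X(6,6)$}

Now let $F={\mathbb C}$. Orthonormal bases $(e_i)$ and $(e'_j)$ of ${\mathbb C}^6$ are called {\em mutually unbiased} if $|\langle e_i,e'_j\rangle|^2=\frac16$ for all $i,j$. Equivalently, their transition matrix is $H/\sqrt6$, where $H$ is a {\em complex Hadamard matrix}: $|h_{ij}|=1$ and $HH^\dagger=6$. Let ${\mathcal M}_{\mathbb R}$ be the space of such pairs of ordered bases, taken up to a common unitary transformation and up to the phases of the vectors. Each class has exactly one dephased matrix $H$.

By (\ref{eqs}), a matrix with nonzero entries belongs to $Z$ if and only if
\begin{equation}\label{rows}
\sum_j h_{rj}/h_{sj}=0\qquad\text{for all } r\ne s.
\end{equation}
Consider the involution $\theta:(h_{ij})\mapsto(1/\overline{h_{ij}})$. It takes the equation for $(r,s)$ to the complex conjugate of the equation for $(s,r)$, and it takes dephased matrices to dephased ones. Hence it acts on $X(6,6)$. A matrix is fixed by $\theta$ precisely when all its entries have modulus $1$, and then (\ref{rows}) says that $HH^\dagger=6$. Thus ${\mathcal M}_{\mathbb R}$ is the fixed locus of $\theta$ on $X(6,6)$. It contains $x_0$.

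\subsection{The real 4-dimensional family}

\begin{Theorem}\label{real}
A neighborhood of $x_0$ in ${\mathcal M}_{\mathbb R}$ is a real analytic manifold of dimension $4$, on which the arguments of $h_{23},h_{43},h_{32},h_{34}$ are coordinates. In particular, the standard pair belongs to a family of pairs of mutually unbiased bases in ${\mathbb C}^6$ of real dimension $4$.
\end{Theorem}

\begin{proof}
Write dephased matrices near $H_0$ as $h_{ij}=\epsilon^{ij}\exp(\sqrt{-1}\,t_{ij})$, $i,j\ne0$, with $t$ near $0$ in ${\mathbb C}^{25}$. In these coordinates $\theta$ is the map $t\mapsto\bar t$. Let $t'=(t_{23},t_{43},t_{32},t_{34})$, and let $t''$ consist of the other $21$ coordinates.

By Theorem \ref{main}, Corollary \ref{coord} and the implicit function theorem, there are polydiscs $U'\subset{\mathbb C}^4$ and $U''\subset{\mathbb C}^{21}$ centered at $0$ such that $X(6,6)\cap(U'\times U'')$ is the graph $t''=\varphi(t')$ of a holomorphic map $\varphi:U'\to U''$. The graph is invariant under $\theta$, so $\varphi(\overline{t'})=\overline{\varphi(t')}$. Hence $\varphi(t')$ is real whenever $t'$ is real, and the fixed locus of $\theta$ in $U'\times U''$ is exactly the graph of $\varphi$ over $U'\cap{\mathbb R}^4$.
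\end{proof}

{\bf Remark.} The usual equivalence of complex Hadamard matrices also allows permutations of rows and columns. An equivalence class contains at most $(6!)^2$ dephased matrices, so the family of Theorem \ref{real} remains 4-dimensional modulo this equivalence.

\end{document}
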